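\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{\Large\bfseries Finite Sums of Weighted Composition Operators\\ on Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{14cm}\small
\noindent\textbf{Abstract}\quad
We determine when an arbitrary finite sum of weighted composition operators is bounded or compact on the Hardy space $H^2$ of the disk. Its norm and essential norm are computed, up to constants, by testing on normalized reproducing kernels multiplied by finite Blaschke products. Kernels alone do not suffice, and we find the exact size of their error on $H^p$ of the unit ball for all $0<p<\infty$. If cancellation makes the kernel test $t$ times smaller than the norms of the summands, the test can underestimate the norm by a factor of order $t^{1-p/2}$ for $p<2$, $\sqrt{\log\log t}$ for $p=2$ and $1$ for $p>2$, and by no more. It follows that a finite sum of bounded weighted composition operators is compact if and only if it tends to zero on the normalized kernels.
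\end{minipage}
\end{center}

\section{Introduction}

Let $\B$ be the unit ball of $\C^n$, written $\D$ when $n=1$. A holomorphic function $u$ on $\B$ and a holomorphic self-map $\varphi$ of $\B$ induce the weighted composition operator $W_{u,\varphi}f=u\cdot(f\circ\varphi)$. We write $C_\varphi$ when $u=1$. On a Hardy space, one such operator is a Carleson embedding in disguise, so reproducing kernels decide whether it is bounded or compact. A sum of several is harder to understand, because its terms may cancel.

Shapiro and Sundberg \cite{SS} asked when $C_\varphi-C_\psi$ is compact on $H^2(\D)$. Moorhouse \cite{Mo} answered the Bergman space version. Kriete and Moorhouse \cite{KM} took up the general problem of linear relations modulo compact operators, and solved it for symbols with enough boundary regularity. The question on $H^2(\D)$ was settled by Choe, Choi, Koo and Yang \cite{CCKY}, who also treated differences of two weighted operators on Bergman spaces. Choe, Choi, Koo and Park \cite{CCKP} then showed that kernels detect the compactness of $C_\varphi-C_\psi$ on $H^2(\D)$. According to \cite{LS}, a recent preprint of theirs extends this to the ball.

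On the Fock space the problem is now solved for any number of terms and arbitrary weights. Lin, Lu, Yang and Zu \cite{LLYZ} proved that a finite sum with distinct symbols is bounded or compact only if every term is, and they estimated its essential norm from both sides; see also \cite{CCKT}. Their argument rests on the fact that distinct symbols stay apart near infinity. In the disk and the ball, symbols can approach each other at every scale, and cancellation does occur.

The present paper treats the same problem on the Hardy spaces $H^p=H^p(\B)$. We consider
\begin{equation}\label{eq:T}
Tf=\sum_{\ell=1}^N W_{u_\ell,\varphi_\ell}f=\sum_{\ell=1}^N u_\ell\,(f\circ\varphi_\ell),
\end{equation}
with no regularity assumption on the weights or the symbols. The normalized kernels of $H^p$ are
\[
k_a(z)=\left(\frac{1-|a|^2}{(1-\ip za)^2}\right)^{n/p},\qquad a\in\B .
\]
We denote by $\|T\|_e$ the distance from $T$ to the compact operators.

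Our first result is a complete answer on $H^2(\D)$. In this case put
\[
K_T(a)=\sup\{\|T(hk_a)\|_2:\ h\text{ is a finite Blaschke product}\}.
\]
The test functions $hk_a$ are the rational unit vectors that make up the Takenaka--Malmquist bases.

\begin{theorem}\label{T1}
The sum $T$ is bounded on $H^2(\D)$ if and only if $K_T$ is bounded. In that case there is a constant $C$, depending only on $N$, such that
\[
\sup_{a\in\D}K_T(a)\le\|T\|\le C\sup_{a\in\D}K_T(a),\qquad
\limsup_{|a|\to1}K_T(a)\le\|T\|_e\le C\limsup_{|a|\to1}K_T(a).
\]
In particular, $T$ is compact if and only if $K_T$ is bounded and $K_T(a)\to0$ as $|a|\to1$.
\end{theorem}

We next ask what the kernels alone can see. For any $n$ and $p$, put
\[
\kappa(T)=\sup_{a\in\B}\|Tk_a\|_p,\qquad
\kappa_e(T)=\limsup_{|a|\to1}\|Tk_a\|_p,\qquad
M(T)=\sum_{\ell=1}^N\|W_{u_\ell,\varphi_\ell}\|.
\]
The ratio $M(T)/\kappa(T)$ measures how much the terms cancel. For $t\ge0$ let
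\[
\Phi_p(t)=\begin{cases}
(1+t)^{1-p/2},&0<p<2,\\
\sqrt{\log\log(e^e+t)},&p=2,\\
1,&p>2.
\end{cases}
\]

\begin{theorem}\label{T2}
Let $n\ge1$ and $0<p<\infty$, and suppose that each term of \eqref{eq:T} is bounded on $H^p$. There is a constant $C$, depending only on $n,p,N$, such that
\[
\kappa(T)\le\|T\|\le C\kappa(T)\,\Phi_p\!\left(\frac{M(T)}{\kappa(T)}\right),\qquad
C^{-1}\kappa_e(T)\le\|T\|_e\le C\kappa_e(T)\,\Phi_p\!\left(\frac{M(T)}{\kappa_e(T)}\right),
\]
where an upper bound is read as $0$ if its denominator vanishes. In particular, $T$ is compact if and only if $\|Tk_a\|_p\to0$ as $|a|\to1$. For $p>2$, the hypothesis on the terms can be replaced by $\kappa(T)<\infty$.
\end{theorem}

This describes all linear relations modulo compact operators among bounded weighted composition operators on $H^p$. The function $\Phi_p$, including its iterated logarithm, cannot be improved even for two terms.

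\begin{theorem}\label{T3}
Let $n\ge1$, $0<p\le2$ and $N=2$.
\begin{enumerate}
\item[(i)] For $t\ge1$, the suprema of $\|T\|$ and of $\|T\|_e$ over all sums \eqref{eq:T} with $\kappa(T)\le1$ and $M(T)\le t$ are both comparable to $\Phi_p(t)$, with constants depending only on $n$ and $p$.
\item[(ii)] There is a sum \eqref{eq:T} with $\kappa(T)<\infty$ and $\kappa_e(T)=0$ that is not bounded on $H^p$.
\end{enumerate}
\end{theorem}

Thus the Blaschke products cannot be removed from Theorem~\ref{T1}. We do not characterize boundedness for sums of unbounded terms when $p<2$, or when $p=2$ and $n\ge2$.

All the upper bounds start from one decomposition. We write a combination of $N$ point evaluations as a sum of at most $3N$ increments along radial segments, with coefficients controlled by the kernel test along the whole segment. The coefficients are isolated by polynomial interpolation, an idea taken from \cite[Lemma~3.1]{LLYZ}. For Theorem~\ref{T1} we combine this with a factorization of $H^2$ functions and a theorem of Bourgain. For Theorem~\ref{T2} we transfer the increments to a Brownian path. The iterated logarithm is then the one found by Taylor \cite{Ta} in the exact variation of Brownian motion.

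The method also covers the generalized Volterra-type operators on the disk,
\[
V_{(g,\varphi)}f(z)=\int_0^zf(\varphi(\zeta))g'(\zeta)\,d\zeta .
\]

\begin{theorem}\label{T4}
On $H^2(\D)$, Theorems~\ref{T1} and~\ref{T2} remain true for finite sums $\sum_{\ell=1}^NV_{(g_\ell,\varphi_\ell)}$.
\end{theorem}

The closest earlier work is that of Li and Shi \cite{LS}. They study the embedding $f\mapsto f(z)-f(w)$ of $H^p(\D)$ into $L^p(\mu)$, where $\mu$ is a measure on pairs of points. They prove that kernels characterize boundedness and compactness for $p>2$, using radial $p$-variation. They construct measures for which the kernel test misses unboundedness when $p<2$, and misses noncompactness when $p=2$. They also give criteria for $1<p<\infty$ that test on all step functions supported in an arc. The link with variation norms, and the use of square variation to defeat the kernel test, therefore appear first in \cite{LS}. Their results concern two points with opposite coefficients in one variable, and their examples are measures rather than operators with holomorphic symbols. Theorem~\ref{T1}, the positive results for $p\le2$ in Theorem~\ref{T2}, and the sharp function $\Phi_p$ do not appear there.

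Section~\ref{s:prelim} collects preliminaries, and Section~\ref{s:dec} contains the decomposition. Theorems~\ref{T1}--\ref{T4} are proved in Sections~\ref{s:H2}--\ref{s:volterra}, in that order.

\section{Preliminaries}\label{s:prelim}

Unless we say otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $n,p,N$.

\subsection{The unit ball}

We refer to \cite{Ru} for the facts below. Let $\sigma$ be normalized surface measure on $\Sph=\partial\B$, and put
\[
\delta(z,w)=|1-\ip zw|,\qquad P(z,\zeta)=\frac{(1-|z|^2)^n}{\delta(z,\zeta)^{2n}},\qquad d_k=2^{-k},\qquad r_k=1-d_k .
\]
The function $\delta^{1/2}$ satisfies the triangle inequality on $\overline\B$, and $\delta(z,w)\ge1-|z|$. For $0<d\le1$ and $\zeta\in\Sph$, the cap $\{\xi\in\Sph:\delta(\xi,\zeta)\le d\}$ has measure $\asymp d^n$. Suppose that a measure $\nu$ on $\Sph$ gives mass at most $Ld^n$ to each such cap, and that $G\ge0$ satisfies $G(\xi)\asymp G(\xi')$ whenever $\delta(\xi,\xi')\le d$. Averaging $G$ over caps and using Fubini's theorem gives
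\begin{equation}\label{eq:avg}
\int G\,d\nu\lesssim L\int G\,d\sigma .
\end{equation}

Let $\tau_a$ be the involutive automorphism that exchanges $0$ and $a$. Let $\rho(z,w)=|\tau_z(w)|$, let $\beta$ be the Bergman distance, and let $dv$ be the invariant volume. With $e_a(z)=(1-|a|^2)/(1-\ip za)$, we have
\begin{equation}\label{eq:mobius}
1-\ip{\tau_az}{a}=e_a(z),\qquad
\delta(\tau_az,\tau_aw)=\frac{(1-|a|^2)\delta(z,w)}{\delta(z,a)\delta(w,a)},\qquad
|z-w|\ge\rho(z,w)\delta(z,w).
\end{equation}
The condition $\beta(z,z')\lesssim1$ is equivalent to $\delta(z,z')\lesssim\min(1-|z|,1-|z'|)$. It implies $\delta(z,w)\asymp\delta(z',w)$ for all $w\in\overline\B$.

Put $\gamma=2n/p$, so that $k_a=(1-|a|^2)^{-n/p}e_a^\gamma$. The map $U_af=k_a\cdot(f\circ\tau_a)$ is an isometric involution of $H^p$, and $U_ak_b$ is a unimodular multiple of $k_{\tau_ab}$.

\subsection{Measurable sums}

A \emph{measurable sum} is an operator $T:H^p\to L^p(X,\mu)$ given by \eqref{eq:T}, where $u_\ell\in L^p(\mu)$ and each $\varphi_\ell:X\to\B$ is measurable with relatively compact range. We write $Tf(x)=\Lambda_xf$, and define $\kappa(T)$ and $K_T$ as before.

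If $T$ is a holomorphic sum, restricting $Tf$ to the sphere of radius $r$ gives a measurable sum $T^{(r)}$, and $\|T^{(r)}f\|$ increases to $\|Tf\|_p$ as $r\to1$. So it suffices to prove our upper bounds for measurable sums. The unit ball of $H^p$ is bounded and equicontinuous on compact sets. Hence a measurable sum and each of its terms can be approximated in operator norm by replacing the symbols with functions that take finitely many values.

\subsection{Three results on the disk}

We use the following known theorems. Here $M_f$ denotes multiplication by $f$ on $H^2(\D)$.

\smallskip
\noindent(A) \emph{Leech's theorem} \cite[Chapter~8]{AM}. Let $E\subset\D$ be finite and $f,F_1,\dots,F_m\in H^\infty$. Suppose that $\|M_f^*g\|^2\le\sum_q\|M_{F_q}^*g\|^2$ for all $g$ in the span of the kernels at points of $E$. Then $f=\sum_qF_qh_q$ on $E$, for some $h_q\in H^\infty$ with $\sum_q|h_q|^2\le1$ on $\D$.

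\smallskip
\noindent(B) \emph{Bonsall's theorem for vector-valued Hankel operators} \cite{Bon,Tr}. There is an absolute constant $C_0$ such that, for all $f,g_1,\dots,g_m\in H^\infty$,
\[
\sum_i\|M_f^*g_i\|_2^2\le C_0\|f\|_2^2\,\sup_{a\in\D}\sum_i\|M_{k_a}^*g_i\|_2^2 .
\]
This is the kernel test for the Hankel operator $f\mapsto(P_-(\bar z\bar g_if))_i$.

\smallskip
\noindent(C) \emph{Bourgain's theorem} \cite{Bou}. There is an absolute constant $C$ such that every bounded operator $L$ from the disk algebra into a Hilbert space satisfies
\[
\sum_q\|Lh_q\|^2\le C\|L\|^2\sup_{\D}\sum_q|h_q|^2 .
\]

\section{A decomposition of finite sums}\label{s:dec}

Let $\Lambda f=\sum_{\ell=1}^Nu_\ell f(z_\ell)$, with $u_\ell\in\C$ and $z_\ell\in\B$. Define $\omega(a)\ge0$ by
\[
\omega(a)^p=(1-|a|)^n\int_{\rho(a,b)<1/2}|\Lambda k_b|^p\,dv(b).
\]

\begin{lemma}\label{L:isolate}
Let $G\subset\{1,\dots,N\}$, $a\in\B$, $0<\eta\le1$ and $y_\ell=\tau_az_\ell$. Suppose that $|e_a(z_\ell)|\ge\eta$ for $\ell\in G$, and that $|y_\ell-y_m|\ge\eta$ for $\ell\in G$, $m\notin G$. If $F$ is holomorphic on the $\eta/3$-neighborhood $\Omega$ of $\{y_\ell:\ell\in G\}$, then
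\[
\Big|\sum_{\ell\in G}u_\ell F(y_\ell)\Big|\le C\,\omega(a)\sup_\Omega|F|,\qquad C=C(n,p,N,\eta).
\]
\end{lemma}

\begin{proof}
The function $g(b)=\Lambda\big(e_a^\gamma\,(1-\ip{\tau_a(\cdot)}{b})^{-\gamma}\big)$ is antiholomorphic, and $|g(b)|^p\asymp(1-|a|)^n|\Lambda k_{\tau_ab}|^p$ for $|b|<1/2$. Its Taylor coefficients at $0$ are fixed nonzero multiples of the numbers $\Lambda(e_a^\gamma\tau_a^\alpha)$. Subharmonicity and the Cauchy estimates give
\begin{equation}\label{eq:moments}
|\Lambda(e_a^\gamma\tau_a^\alpha)|\lesssim\omega(a),\qquad|\alpha|\le nN .
\end{equation}

For $\ell\in G$, the number $1-\ip{y_\ell}a=e_a(z_\ell)$ has positive real part and modulus at least $\eta$. So $\widetilde F(y)=F(y)(1-\ip ya)^{-\gamma}$ is holomorphic on $\Omega$ and bounded by $C\sup_\Omega|F|$. Put $\widetilde F=0$ on the $\eta/3$-neighborhood of the other points $y_m$.

Let $O_i\subset\C$ be the union of the open disks of radius $\eta'=\eta/(12N\sqrt n)$ about the $i$th coordinates $y_{\ell,i}$. Let $q_i(w)=\prod_\ell(w-y_{\ell,i})$, so that $|q_i|\ge\eta'^N$ on $\partial O_i$. Each component of $O_1\times\dots\times O_n$ has diameter at most $\eta/6$. Define
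\[
\Pi(y)=\sum\frac1{(2\pi\mathrm i)^n}\int\widetilde F(w)\prod_{i=1}^n\frac{q_i(w_i)-q_i(y_i)}{(w_i-y_i)\,q_i(w_i)}\,dw_1\cdots dw_n ,
\]
where the sum is over the components that contain some $y_\ell$, and each integral is over the distinguished boundary of the component. Then $\Pi$ is a polynomial of degree less than $nN$, with coefficients bounded by $C\sup_\Omega|F|$. By Cauchy's formula, $\Pi(y_\ell)=\widetilde F(y_\ell)$ for all $\ell$. Hence $\sum_{\ell\in G}u_\ell F(y_\ell)=\Lambda(e_a^\gamma\,\Pi\circ\tau_a)$, and \eqref{eq:moments} applies.
\end{proof}

A \emph{segment} is a triple $I=(\xi,i,j)$ with $\xi\in\Sph$ and integers $0\le i\le j$. For a large constant $A$, put
\[
Q_k(\xi)=\{z:|z|\le r_k,\ \delta(z,\xi)\le Ad_k\},\qquad
\Delta(f;I)=\diam f\big(Q_i(\xi)\cup Q_j(\xi)\big).
\]

\begin{lemma}\label{L:dec}
Let $A$ be sufficiently large in terms of $n$ and $N$. There are segments $I_s=(\xi_s,i_s,j_s)$, depending only on the points $z_\ell$, and numbers $c_s\ge0$, $1\le s\le3N$, such that:
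\begin{enumerate}
\item[(a)] $|\Lambda f|\lesssim|\Lambda1|\,|f(0)|+\sum_sc_s\Delta(f;I_s)$ for all holomorphic $f$;
\item[(b)] $c_s\lesssim\omega(r_k\xi_s)$ for $i_s\le k\le j_s+1$;
\item[(c)] $c_s\le\sum\{|u_\ell|:\delta(z_\ell,\xi_s)\le Ad_{j_s}\}$.
\end{enumerate}
All these data are Borel functions of the $u_\ell$ and $z_\ell$.
\end{lemma}

\begin{proof}
\emph{The tree.} Join two indices if $\rho(z_\ell,z_m)<1/2$, and call the connected components \emph{clusters}. For a set $G$ of indices, put $w_G=z_{\min G}$ and $u_G=\sum_{\ell\in G}u_\ell$. Write $w_G=|w_G|\xi_G$ with $\xi_G\in\Sph$, using a fixed $\xi_G$ if $w_G=0$. The points of a cluster $K$ lie at bounded Bergman distance from $w_K$.

At time $t\in(0,1]$, link two clusters $K\ne K'$ if $\min(1,\delta(w_K,w_{K'}))\le t$. Call the resulting components, viewed as sets of indices, \emph{groups}. The groups that occur at some time form a rooted tree under inclusion. It has at most $2N-1$ vertices, and its leaves are the clusters.

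Put $b_G=1-|w_G|$ if $G$ is a cluster. Otherwise let $b_G$ be the first time at which $G$ is a group. Put $x_G=(1-b_G)\xi_G$. If $G$ has parent $G'$, put $b_G^+=b_{G'}$ and $x_G^+=x_{G'}$. For the root, put $b_G^+=1$ and $x_G^+=0$. Since $\delta(w,w')\ge1-|w|$, we have $1-|w_G|\le b_G\le b_G^+$.

Any two clusters in $G$ are connected by at most $N$ links present at time $b_G$, and no link leaves $G$ before time $b_G^+$. Thus, for $\ell\in G$ and $m\notin G$,
\begin{equation}\label{eq:group}
\delta(z_\ell,\xi_G)\lesssim b_G,\qquad\delta(z_\ell,z_m)\gtrsim b_G^+,\qquad\rho(z_\ell,z_m)\ge1/2 .
\end{equation}
Applying the first inequality to $G$ and its parent shows that $x_G^+$ is at bounded Bergman distance from $(1-b_G^+)\xi_G$. Choose $R=R(n,N)$ larger than these distances, and also larger than $1+\beta(z_\ell,w_K)$ whenever $\ell$ lies in the cluster $K$. Choose $c\in(0,1)$ small, and let $k(t)$ be the least $k$ with $d_k\le ct$. If $c$ is small enough and $A$ is large enough, then
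\begin{equation}\label{eq:inQ}
\{z:\beta(z,(1-t)\xi)\le R\}\subset Q_{k(t)}(\xi),\qquad0<t\le1,\ \xi\in\Sph .
\end{equation}

\emph{Isolation.} Let $a=(1-t)\xi_G$ with $cb_G/4\le t\le b_G^+$, and let $\ell\in G$, $m\notin G$. By \eqref{eq:group}, $\delta(z_\ell,a)\lesssim t$, so $|e_a(z_\ell)|\gtrsim1$. Also
\[
\delta(z_m,a)\lesssim\delta(z_\ell,z_m)+t\lesssim\delta(z_\ell,z_m).
\]
By \eqref{eq:mobius}, $\delta(y_\ell,y_m)\gtrsim1$, and hence $|y_\ell-y_m|\gtrsim1$. Therefore Lemma~\ref{L:isolate} applies to $G$ at $a$ with $\eta\gtrsim1$. This includes all the points $a=r_k\xi_G$ with $k(b_G^+)\le k\le k(b_G)+1$.

\emph{The segments.} Since $x_K=w_K$ for each cluster, telescoping along the tree gives
\[
\Lambda f=(\Lambda1)f(0)+\sum_{G}u_G\big(f(x_G)-f(x_G^+)\big)+\sum_K\sum_{\ell\in K}u_\ell\big(f(z_\ell)-f(w_K)\big).
\]
To a group $G$ we assign the segment $I=(\xi_G,k(b_G^+),k(b_G))$ and the coefficient $|u_G|$. By \eqref{eq:inQ}, $|f(x_G)-f(x_G^+)|\le\Delta(f;I)$. Property (b) is Lemma~\ref{L:isolate} with $F=1$, and (c) follows from \eqref{eq:group}.

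To a cluster $K$ we assign, in addition, the segment $I=(\xi_K,j,j)$ with $j=k(b_K)$, and the coefficient
\[
\min\Big(\omega(r_j\xi_K),\ \omega(r_{j+1}\xi_K),\ \sum_{\ell\in K}|u_\ell|\Big).
\]
Again (b) and (c) hold. Let $a$ be $r_j\xi_K$ or $r_{j+1}\xi_K$. The points $y_\ell$, $\ell\in K$, lie in a fixed compact subset of $\B$. After decreasing $\eta$, we may therefore assume that $\tau_a(\Omega)$ lies within Bergman distance $R$ of $w_K$. Lemma~\ref{L:isolate} with $F=f\circ\tau_a-f(w_K)$ bounds the term of $K$ by $C\omega(a)\Delta(f;I)$. That term is also at most $\sum_{\ell\in K}|u_\ell|\,\Delta(f;I)$. This proves (a).

We complete the list with zero coefficients. The construction involves only finitely many Borel conditions.
\end{proof}

Now let $T_q$ be finitely many measurable sums with the same symbols. At each $x\in X$, Lemma~\ref{L:dec} gives common segments $I_s(x)$ and coefficients $c_{q,s}(x)$. Define a measure $\nu$ on the set of segments by
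\begin{equation}\label{eq:nu}
\int G\,d\nu=\sum_{s}\int_XG(I_s(x))\sum_qc_{q,s}(x)^p\,d\mu(x).
\end{equation}
If $\delta(\xi,\zeta)\le d_k$, then $\{b:\rho(r_k\xi,b)<1/2\}$ lies in a Bergman ball of fixed radius $R_0$ about $r_k\zeta$. So (b) and Fubini's theorem give, for all $\zeta\in\Sph$ and $k\ge0$,
\begin{equation}\label{eq:load}
\nu\{(\xi,i,j):i\le k\le j+1,\ \delta(\xi,\zeta)\le d_k\}\lesssim d_k^n\sup_{\beta(b,r_k\zeta)\le R_0}\sum_q\|T_qk_b\|^p .
\end{equation}

\section{Boundedness and compactness on $H^2(\D)$}\label{s:H2}

In this section $n=1$ and $p=2$.

\begin{lemma}\label{L:factor}
Let $f$ be a polynomial with $\|f\|_2=1$, and let $E\subset\D$ be finite. There are finitely many $a_q\in\D$, $\lambda_q\ge0$ and $h_q\in H^\infty$ such that
\[
f=\sum_q\lambda_qh_qk_{a_q}\ \text{ on }E,\qquad\sum_q\lambda_q^2=2C_0,\qquad\sum_q|h_q|^2\le1\ \text{ on }\D .
\]
\end{lemma}

\begin{proof}
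On the span of the kernels at points of $E$, consider the Hermitian forms
\[
g\mapsto\sum_q\lambda_q^2\|M_{k_{a_q}}^*g\|^2-\|M_f^*g\|^2,\qquad\sum_q\lambda_q^2=2C_0 .
\]
They form a convex set. By (A), it suffices to show that one of them is positive definite.

If none is, a nonzero linear functional is nonnegative on the open cone of positive definite forms and nonpositive on our set. Such a functional is a sum of evaluations at finitely many vectors $g_i$, not all zero. Thus
\[
2C_0\sup_a\sum_i\|M_{k_a}^*g_i\|^2\le\sum_i\|M_f^*g_i\|^2 .
\]
The supremum is positive, because $k_0=1$. This contradicts (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The functions $hk_a$ are unit vectors, and they tend weakly to $0$ as $|a|\to1$, uniformly in $h$. This gives both lower bounds.

Suppose that $K=\sup K_T<\infty$. Let $K_k$ be the supremum of $K_T$ over the points within Bergman distance $R_0$ of the circle $|z|=r_k$. We claim that, for all integers $m,k_0\ge0$ and all polynomials $f$ of norm one,
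\begin{equation}\label{eq:claim}
\|T(z^mf)\|^2\lesssim\mathbf 1_{\{m=0\}}K^2+\sup_{k\ge k_0}K_k^2+K^2\sum_{k<k_0}(m+1)e^{-md_k}.
\end{equation}
The case $m=k_0=0$ gives $\|T\|\lesssim K$. Since $z^mH^2$ has finite codimension, $\|T\|_e\le\|TM_{z^m}\|$. Letting $m\to\infty$ and then $k_0\to\infty$ gives the upper bound for $\|T\|_e$.

By Section~\ref{s:prelim}, it suffices to prove \eqref{eq:claim} for a measurable sum whose symbols take values in a finite set $E$. Apply Lemma~\ref{L:factor}, and put $T_q=TM_{h_q}$ and $F_q=z^mk_{a_q}$. Then
\[
T(z^mf)=\sum_q\lambda_qT_qF_q .
\]
By Carath\'eodory's theorem, each function in the unit ball of $H^\infty$ is a pointwise limit of finite Blaschke products. So $h\mapsto T(hk_b)$ has norm at most $K_T(b)$ on the disk algebra. Apply (C) to the dilations $h_q(r\,\cdot)$ and let $r\to1$. This gives
\begin{equation}\label{eq:bourgain}
\sum_q\|T_qk_b\|^2\lesssim K_T(b)^2,\qquad b\in\D .
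\end{equation}

Apply Lemma~\ref{L:dec}(a) to each $T_qF_q(x)$. The segments do not depend on $q$, so the Cauchy--Schwarz inequality gives
\[
|T(z^mf)(x)|^2\lesssim\sum_q|T_q1(x)|^2\sum_q\lambda_q^2|F_q(0)|^2
+\sum_s\sum_qc_{q,s}(x)^2\sum_q\lambda_q^2\Delta(F_q;I_s(x))^2 .
\]
With $\nu$ as in \eqref{eq:nu}, integration and \eqref{eq:bourgain} yield
\begin{equation}\label{eq:reduce}
\|T(z^mf)\|^2\lesssim\mathbf 1_{\{m=0\}}K^2+\sup_{a\in\D}\int\Delta(z^mk_a;I)^2\,d\nu(I).
\end{equation}

Fix $a$ and a segment $I=(\xi,i,j)$, and write $\delta=\delta(\xi,a)$. The set $Q_k(\xi)$ is convex, has diameter $\lesssim d_k$, and meets $Q_{k+1}(\xi)$. On it, $|z|\le e^{-d_k}$ and $\delta(z,a)\asymp d_k+\delta$. Estimating the derivative, we find that the oscillation of $z^mk_a$ on $Q_k(\xi)$ is at most a constant times
\[
b_k=\frac{(1-|a|)^{1/2}}{d_k+\delta}\,\varepsilon_k,\qquad
\varepsilon_k=\Big(md_k+\frac{d_k}{d_k+\delta}\Big)e^{-md_k}.
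\]
We have $\sum_lmd_le^{-md_l}\lesssim1$ and $\sum_{l\le k}d_l(d_l+\delta)^{-2}\lesssim(d_k+\delta)^{-1}$. Hence $\sum_{l\le k}b_l\lesssim(1-|a|)^{1/2}/(d_k+\delta)$, and
\[
\Delta(z^mk_a;I)^2\lesssim\Big(\sum_{k=i}^jb_k\Big)^2\le2\sum_{k=i}^jb_k\sum_{l\le k}b_l\lesssim\sum_{k=i}^jG_k(\xi),\qquad
G_k(\xi)=\frac{(1-|a|)\,\varepsilon_k}{(d_k+\delta)^2}.
\]
The function $G_k$ varies by a bounded factor on caps of size $d_k$. By \eqref{eq:load}, \eqref{eq:bourgain} and \eqref{eq:avg},
\[
\int\Delta(z^mk_a;I)^2\,d\nu\lesssim\sum_{k\ge0}K_k^2\int G_k\,d\sigma .
\]
Finally, $\sum_kG_k\lesssim P(a,\cdot)$ and $G_k\lesssim(m+1)e^{-md_k}P(a,\cdot)$, and $P(a,\cdot)$ has integral one. Together with \eqref{eq:reduce}, this proves \eqref{eq:claim}.
\end{proof}

\section{Reproducing kernel estimates}\label{s:kernel}

For $0<\varepsilon\le1$, let $\Psi_p(\varepsilon)$ equal $\varepsilon^{p-2}$ if $p<2$, $\log\log(e^e/\varepsilon)$ if $p=2$, and $1$ if $p>2$. When $p>2$ we also allow $\varepsilon=0$.

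The next lemma is a truncated form of the variation theorems of L\'epingle \cite{Le} and Taylor \cite{Ta}. Its proof uses their standard dyadic method.

\begin{lemma}\label{L:BM}
Let $B$ be a planar Brownian motion with any starting point, let $B_t^*=\sup_{s\le t}|B_s|$, and let $\tau$ be a finite stopping time. Let $V$ be the supremum of $\sum|B_{t}-B_s|^p$ over all finite families of nonoverlapping intervals $[s,t]\subset[0,\tau]$ with $|B_t-B_s|>\varepsilon B_t^*$. Then
\[
\E V\lesssim\Psi_p(\varepsilon)\,\E(B_\tau^*)^p .
\]
\end{lemma}

\begin{proof}
Let $V^0$ be the analogous supremum over intervals in $[0,1]$ with $|B_t-B_s|>\varepsilon$. We first show that $\E V^0\lesssim\Psi_p(\varepsilon)$.

An interval with length in $(2^{-l-1},2^{-l}]$ lies in one of the $2^l$ intervals $J=[q2^{-l},(q+2)2^{-l}]$, $0\le q<2^l$. Each $J$ contains at most four members of our family with such lengths. The diameter $O_J$ of $B(J)$ is distributed as $2^{-l/2}O$, where $O$ has Gaussian tails. So the expected contribution of level $l$ is $\lesssim2^{l(1-p/2)}$. This settles the case $p>2$.

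For $p\le2$, choose $L$ with $2^L\le\varepsilon^{-2}<2^{L+1}$. The levels $l>L$ contribute
\[
\lesssim\sum_{l>L}2^l\varepsilon^{p-4}\,\E(2^{-l/2}O)^4\lesssim\varepsilon^{p-2}.
\]
If $p<2$, the levels $l\le L$ contribute $\lesssim2^{L(1-p/2)}\le\varepsilon^{p-2}$. If $p=2$, we use, for $\lambda>0$,
\[
|B_t-B_s|^2\le\lambda(t-s)+O_J^2\,\mathbf 1\{O_J^2>\lambda2^{-l-1}\}.
\]
The levels $l\le L$ then contribute $\lesssim\lambda+(L+1)e^{-c\lambda}$, with $c>0$ absolute. Taking $\lambda=c^{-1}\log(L+2)$ gives the bound for $\E V^0$.

For $m\in\mathbb Z$, let $s_m=\inf\{t:|B_t|\ge2^m\}$. Assign to each interval $[s,t]$ of a family the integer $m$ with $s_m<t\le s_{m+1}$. Then $s_m<\tau$ and $2^m\le B_t^*\le2^{m+1}$. At most one interval assigned to $m$ has $s<s_m$, and it contributes $\lesssim2^{mp}$. The others lie in $[s_m,s_{m+1}]$ and have increments larger than $\varepsilon2^m$.

Consider the Brownian motion $2^{-m}B(s_m+4^mt)$ up to its exit time $\theta$ from the disk of radius $2$. The conditional mean of $\theta$ at time $s_m$ is at most $2$. Cut $[0,\theta]$ at the integers. Each integer is interior to at most one interval, which contributes at most $4^p$. The intervals inside $[l,l+1]$ contribute at most $\mathbf 1\{\theta>l\}$ times an independent copy of $V^0$. Scaling back and summing over $m$, we obtain
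\[
\E V\lesssim(1+\E V^0)\sum_m2^{mp}\,\Prob(s_m<\tau)\lesssim\Psi_p(\varepsilon)\,\E(B_\tau^*)^p .\qedhere
\]
\end{proof}

\begin{proposition}\label{P:main}
Let $T=\sum_\ell W_\ell$ be a measurable or holomorphic sum, and put $\kappa=\kappa(T)$ and $M=\sum_\ell\kappa(W_\ell)$. Then
\begin{equation}\label{eq:main}
\|T\|^p\lesssim\Psi_p(\varepsilon)\kappa^p+\varepsilon^pM^p,\qquad0<\varepsilon\le1 .
\end{equation}
For $p>2$ we have $\|T\|\lesssim\kappa$, whether or not $M$ is finite.
\end{proposition}

\begin{proof}
We may assume that $T$ is measurable. Let $\nu$ be the measure \eqref{eq:nu} for the single sum $T$. Since $k_0=1$, Lemma~\ref{L:dec}(a) gives
\begin{equation}\label{eq:start}
\|Tf\|^p\lesssim\kappa^p\|f\|_p^p+\int\Delta(f;I)^p\,d\nu(I).
\end{equation}
For all $\zeta\in\Sph$ and $k\ge0$,
\begin{align}
\nu\{i\le k\le j+1,\ \delta(\xi,\zeta)\le d_k\}&\lesssim\kappa^pd_k^n,\label{eq:l1}\\
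\nu\{k\le j+1,\ \delta(\xi,\zeta)\le d_k\}&\lesssim M^pd_k^n.\label{eq:l2}
\end{align}
The first inequality is \eqref{eq:load}. For the second, the points $z_\ell$ that occur in Lemma~\ref{L:dec}(c) satisfy $\delta(z_\ell,\zeta)\lesssim d_k$, and so $|k_{r_k\zeta}(z_\ell)|^p\gtrsim d_k^{-n}$. Both inequalities persist when we add to $\nu$ its image under $(\xi,i,j)\mapsto(\xi,i,i)$. Call the enlarged measure $\nu'$.

\emph{Step 1: Brownian motion.} Let $Z(t)$ be the Brownian motion of the Bergman metric, started at $0$. Let $t_k$ be its exit time from $r_k\B$, with $t_0=0$. Put $Z_k=Z(t_k)$, and let $\F_k$ be the $\sigma$-field at time $t_k$. By unitary invariance, $Z_k$ is uniformly distributed on $r_k\Sph$. The metric is K\"ahler, so $f(Z(t))$ is a conformal local martingale. It is therefore a time change of a planar Brownian motion \cite[Chapter~V, \S2]{RY}.

For $\xi\in\Sph$ and $j\ge0$, put
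\[
H_{\xi,j}(z)=\int P(z,\zeta)P(r_j\xi,\zeta)\,d\sigma(\zeta),\qquad h_{\xi,j}=H_{\xi,j}(Z_j).
\]
The function $H_{\xi,j}$ is harmonic for the Bergman metric and equals $1$ at $0$. Hence $\E h_{\xi,j}=1$, and $\E(h_{\xi,j}\mid\F_k)=H_{\xi,j}(Z_k)$ for $k\le j$. For every $\zeta$, one of $\delta(z,\zeta)$ and $\delta(r_j\xi,\zeta)$ is at least $\delta(z,r_j\xi)/4$. Bounding the corresponding factor and integrating the other gives
\begin{equation}\label{eq:H}
H_{\xi,j}(z)\lesssim\frac{d_k^n}{\delta(z,r_j\xi)^{2n}}\lesssim P(z,\xi),\qquad|z|=r_k,\ k\le j .
\end{equation}
Combining this with \eqref{eq:avg}, \eqref{eq:l1} and \eqref{eq:l2}, we get, almost surely,
\begin{equation}\label{eq:cond}
\int_{i<k\le j+1}\E(h_{\xi,j}\mid\F_k)\,d\nu'\lesssim\kappa^p,\qquad
\int_{k\le j+1}\E(h_{\xi,j}\mid\F_k)\,d\nu'\lesssim M^p .
\end{equation}
For the segments with $j=k-1$, the conditional expectation is $h_{\xi,j}$ itself, and we use the same estimates at level $k-1$.

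\emph{Step 2: transfer to the path.} Put $Y_k=f(Z_k)$ and $D_{i,j}=\max\{|Y_k-Y_l|:i\le k,l\le j+1\}$. We claim that, for $I=(\xi,i,j)$,
\begin{equation}\label{eq:transfer}
\Delta(f;I)^p\lesssim\E(h_{\xi,j}D_{i,j}^p)+\E(h_{\xi,i}D_{i,i}^p).
\end{equation}

Write $Q_k=Q_k(\xi)$. Under the probability $h_{\xi,j}\,d\Prob$ and for $k\le j$, the point $Z_k$ has density $H_{\xi,j}$ on $r_k\Sph$. By \eqref{eq:H}, it lies outside $Q_k$ with probability $\lesssim A^{-n}$, with a constant depending only on $n$. We fix $A$ so large that this probability is at most $1/4$. With probability at least $1/2$, both $Z_i\in Q_i$ and $Z_j\in Q_j$. Therefore
\[
\dist(f(Q_i),f(Q_j))^p\le2\,\E(h_{\xi,j}D_{i,j}^p).
\]

Next let $w\in Q_j$. The function $G(z)=\E_z|f(Z(t_{j+1}))-f(w)|^p$ is nonnegative and harmonic for the Bergman metric on $r_{j+1}\B$. It majorizes the plurisubharmonic function $|f-f(w)|^p$. The set $Q_j$ is connected, has bounded Bergman diameter, and is at Bergman distance $\gtrsim1$ from $r_{j+1}\Sph$. Harnack's inequality gives $\diam f(Q_j)^p\lesssim G(w)$. By the strong Markov property,
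\[
\diam f(Q_j)^p\lesssim\E(|Y_{j+1}-Y_j|^p\mid\F_j)\qquad\text{on }\{Z_j\in Q_j\}.
\]
Multiplying by $h_{\xi,j}$ and integrating gives $\diam f(Q_j)^p\lesssim\E(h_{\xi,j}D_{j,j}^p)$. The same holds with $i$ in place of $j$, and \eqref{eq:transfer} follows.

\emph{Step 3: summation.} Put $S_k=\sup_{t\le t_k}|f(Z(t))|^p$ and $S_{-1}=0$. Let $V_k$ be the maximum of $\sum|Y_m-Y_l|^p$ over all families of nonoverlapping integer intervals $[l,m]\subset[0,k]$ with $|Y_m-Y_l|^p>\varepsilon^pS_m$. Both sequences are adapted and nondecreasing.

Consider an interval on which $D_{i,j}$ is attained. Either it can be appended to every admissible family in $[0,i]$, or $D_{i,j}^p\le\varepsilon^pS_{j+1}$. Hence
\[
D_{i,j}^p\le\sum_{i<k\le j+1}(V_k-V_{k-1})+\varepsilon^p\sum_{0\le k\le j+1}(S_k-S_{k-1}).
\]
Multiply by $h_{\xi,j}$, condition the $k$th terms on $\F_k$, and integrate against $\nu'$. By \eqref{eq:transfer} and \eqref{eq:cond},
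\[
\int\Delta(f;I)^p\,d\nu\lesssim\kappa^p\sup_k\E V_k+\varepsilon^pM^p\sup_k\E S_k .
\]
Doob's inequality for the submartingale $|f(Z(t\wedge t_k))|^{p/2}$ gives $\E S_k\le4\,\E|Y_k|^p\le4\|f\|_p^p$. Lemma~\ref{L:BM} and the time change give $\E V_k\lesssim\Psi_p(\varepsilon)\E S_k$. With \eqref{eq:start}, this proves \eqref{eq:main}. For $p>2$ we take $\varepsilon=0$, and \eqref{eq:l2} is not used.
\end{proof}

The case $N=1$, $\varepsilon=1$ recovers the classical estimate $\|W\|\asymp\kappa(W)$ for a single operator.

\begin{proof}[Proof of Theorem~\ref{T2}]
For $p\le2$ and $t\ge0$, the choice $\varepsilon=(1+t)^{-p/2}$ gives
\begin{equation}\label{eq:opt}
\Psi_p(\varepsilon)+\varepsilon^pt^p\lesssim\Phi_p(t)^p .
\end{equation}
So the norm estimate follows from Proposition~\ref{P:main} with $t=M(T)/\kappa(T)$. If $\kappa(T)=0$, we let $\varepsilon\to0$ instead.

For the lower bound on $\|T\|_e$, we show that
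\begin{equation}\label{eq:esslower}
\limsup_m\|Tf_m\|_p\lesssim\|T\|_e
\end{equation}
whenever $\|f_m\|_p\le1$ and $f_m\to0$ locally uniformly. Let $L$ be compact. Pass to a subsequence along which $\|Tf_m\|_p$ tends to the upper limit and $Lf_m$ converges. Since $Tf_l\to0$ locally uniformly,
\[
\|Tf_m\|_p\le\liminf_l\|T(f_m-f_l)\|_p\lesssim\|T-L\|+o(1)\qquad(m\to\infty).
\]
This proves \eqref{eq:esslower}, and hence $\kappa_e(T)\lesssim\|T\|_e$.

For the upper bound, let $D_rf(z)=f(rz)$. This is a compact contraction, so $\|T\|_e\le\|T-TD_r\|$. The operator $T-TD_r$ is a sum of $2N$ weighted composition operators, whose norms add up to at most $2M(T)$. We have $D_rk_a=c\,k_{ra}$ with $0<c\le1$. Also $\|k_a-D_rk_a\|_p\to0$ as $r\to1$, uniformly for $a$ in compact subsets of $\B$. Therefore
\[
\limsup_{r\to1}\kappa(T-TD_r)\lesssim\kappa_e(T).
\]
Proposition~\ref{P:main} now gives $\|T\|_e^p\lesssim\Psi_p(\varepsilon)\kappa_e(T)^p+\varepsilon^pM(T)^p$, with no second term when $p>2$. We choose $\varepsilon$ as before.
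\end{proof}

For two unweighted operators on the disk and $p\ge1$, the next result is due to Nieminen and Saksman \cite{NS}.

\begin{corollary}
Suppose that each $u_\ell$ is bounded and each $C_{\varphi_\ell}$ is bounded on $H^2(\B)$. If $T$ is compact on $H^q$ for one $q\in(0,\infty)$, then it is compact on $H^p$ for all $p\in(0,\infty)$.
\end{corollary}

\begin{proof}
The quantity $\kappa(C_\varphi)^p$ does not depend on $p$, so all the terms are bounded on every Hardy space. Let $p<2q$ and $\gamma=2n/p$. For $s>p/2$ we have $\|e_a^\gamma\|_s^s\asymp(1-|a|)^n$, so the function $I_s(a)=(1-|a|)^{-n}\|Te_a^\gamma\|_s^s$ is bounded. By \eqref{eq:esslower}, $I_q(a)\to0$ as $|a|\to1$. H\"older's inequality gives $I_p(a)\to0$, and Theorem~\ref{T2} shows that $T$ is compact on $H^p$. Iteration reaches every $p$.
\end{proof}

\section{Sharpness}\label{s:sharp}

Throughout this section $0<p\le2$. Fix an inner function $\theta$ on $\B$ with $\theta(0)=0$. For $n\ge2$ it exists by the theorem of Aleksandrov \cite{Al} and L{\o}w \cite{Lo}. Its boundary values are uniformly distributed on the circle, so $\|F\circ\theta\|_p=\|F\|_p$ for $F\in H^p(\D)$.

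\begin{lemma}\label{L:block}
For every integer $L\ge1$ there is a measurable sum $T_L$ of two terms, on a finite set $X$, such that $\kappa(T_L)\lesssim1$, each term $W$ satisfies $\kappa(W)\lesssim L^{1/p}$, and $\|T_L\|\gtrsim\Phi_p(L^{1/p})$.
\end{lemma}

\begin{proof}
Let $\Sigma_k$ be the partial sums of independent random variables that are uniform on the circle. Let
\[
V=\max\sum_{l=1}^L|\Sigma_{k_l}-\Sigma_{k_{l-1}}|^p,\qquad\text{over }0=k_0\le k_1\le\dots\le k_L=L .
\]
Unit steps give $V\ge L$. For $p=2$ we use the following theorem of Qian \cite{Qi}; see also \cite{LL}. For bounded, centered, nondegenerate i.i.d.\ real variables, the corresponding maximum exceeds $cL\log\log L$ with probability tending to one, for some $c>0$. Applied to the real parts, it gives $\E V\gtrsim L\log\log(e^e+L)$.

Put $\rho_0=0$. Choose successively $m_1,\rho_1,m_2,\rho_2,\dots,m_L,\rho_L$, where the $m_k$ are integers and $\rho_1<\dots<\rho_L$ belong to $\{r_0,r_1,\dots\}$. Let $f=\sum_{k\le L}\theta^{m_k}$, so that $\|f\|_p\le\sqrt L$. If each parameter is taken large enough, then $f(\rho_k\zeta)$ is arbitrarily close in $L^2(\sigma)$ to $\sum_{l\le k}\theta(\zeta)^{m_l}$ for every $k$. Moreover, as the ratios $m_{k+1}/m_k$ tend to infinity, the joint distribution of the $\theta^{m_k}$ tends to that of independent uniform variables. So we can choose the parameters, and measurable indices $0=k_0(\zeta)\le\dots\le k_L(\zeta)=L$, such that the operator
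\[
T_Lg(\zeta,l)=g(\rho_{k_l(\zeta)}\zeta)-g(\rho_{k_{l-1}(\zeta)}\zeta),\qquad(\zeta,l)\in\Sph\times\{1,\dots,L\},
\]
satisfies $\|T_Lf\|^p\ge\E V/2$. Here $\Sph\times\{1,\dots,L\}$ carries the product of $\sigma$ and counting measure. Hence $\|T_L\|^p\ge\E V/(2L^{p/2})\gtrsim\Phi_p(L^{1/p})^p$.

Write $\delta=\delta(\zeta,a)$. We have $\delta(r\zeta,a)\asymp1-r+\delta$, so $|k_a(r\zeta)|\lesssim|k_a(\zeta)|$. This gives $\kappa(W)^p\lesssim L$ for both terms. Differentiating along the radius, we also get
\[
|k_a(r_{m+1}\zeta)-k_a(r_m\zeta)|\lesssim|k_a(\zeta)|\min\big(d_m/\delta,\ (\delta/d_m)^\gamma\big).
\]
The $\min(1,p)$th powers of the last factor have a bounded sum over $m$. For fixed $\zeta$ our radial intervals do not overlap, so $\sum_l|T_Lk_a(\zeta,l)|^p\lesssim|k_a(\zeta)|^p$. Thus $\kappa(T_L)\lesssim1$.

Finally, we approximate the symbols by functions with finitely many values. As the weights are $\pm1$, the space $X$ may then be taken finite.
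\end{proof}

The next lemma turns discrete examples into holomorphic ones.

\begin{lemma}\label{L:real}
For $\ell=1,2$ and $s\ge1$, let $z_{\ell s}\in\B$ and $u_{\ell s}\in\C$, with $\sum_{\ell,s}|u_{\ell s}|^p<\infty$. Given $\varepsilon>0$, there are $u_\ell\in H^p$ and holomorphic self-maps $\varphi_\ell$ of $\B$ with the following property. For $J\subset\{1,2\}$ and $f\in H^\infty$, the error
\[
\mathcal E_J(f)=\Big\|\sum_{\ell\in J}W_{u_\ell,\varphi_\ell}f\Big\|_p^p-\sum_s\Big|\sum_{\ell\in J}u_{\ell s}f(z_{\ell s})\Big|^p
\]
satisfies $|\mathcal E_J(f)|\le\varepsilon\|f\|_p^p$. Moreover, $\mathcal E_J(k_a)\to0$ as $|a|\to1$.
\end{lemma}

\begin{proof}
Write $u_{\ell s}=\nu_s^{1/p}\alpha_{\ell s}$ with $\nu_s>0$, $\sum\nu_s<\infty$ and $|\alpha_{\ell s}|\le1/2$. Choose $\eta_s\in(0,1/4)$ with $|z_{\ell s}|\le1-3\eta_s$, and so small that the following holds. Moving the $z_{\ell s}$ and $\alpha_{\ell s}$ by at most $2\eta_s$ changes $\nu_s|\sum_{\ell\in J}\alpha_{\ell s}f(z_{\ell s})|^p$ by at most $2^{-s-1}\varepsilon\|f\|_p^p$.

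Let $|\cdot|$ denote normalized arc length. Choose disjoint open arcs $A_s$ of the unit circle with $\sum|A_s|\log(1/\eta_s)<\infty$. Put $b=\eta_s$ on $A_s$ and $b=1/2$ elsewhere, so that $\log b$ is integrable. Let $\pi_s$ be an outer function with modulus $1$ on $A_s$ and $2^{-s}b$ off $A_s$. It extends analytically across $A_s$. After multiplying it by a unimodular constant, we can find a subarc $A_s'\subset A_s$ on which $|\pi_s-1|\le\eta_s$.

The series
\[
\psi_\ell=\sum_sz_{\ell s}\pi_s,\qquad\alpha_\ell=\sum_s\alpha_{\ell s}\pi_s
\]
converge in $H^1(\D)$. Almost everywhere on the circle, $|\psi_\ell|\le1-b$ and $|\alpha_\ell|\le1$. In particular, $\psi_\ell$ maps $\D$ into $\B$. Almost everywhere on $A_s'$, the functions $\psi_\ell$ and $\alpha_\ell$ are within $2\eta_s$ of $z_{\ell s}$ and $\alpha_{\ell s}$.

Let $g\in H^p(\D)$ be outer with
\[
|g|^p=\sum_s\frac{\nu_s}{|A_s'|}\mathbf 1_{A_s'}+\varepsilon'b^n ,
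\]
and put $u_\ell=(g\alpha_\ell)\circ\theta$ and $\varphi_\ell=\psi_\ell\circ\theta$. The first term of $\mathcal E_J(f)$ is the integral of $|g|^p\,|\sum_{\ell\in J}\alpha_\ell\,f\circ\psi_\ell|^p$ over the circle. The $s$th term of $|g|^p$ contributes an error of at most $2^{-s-1}\varepsilon\|f\|_p^p$. Since $|f(z)|^p\lesssim(1-|z|)^{-n}\|f\|_p^p$, the term $\varepsilon'b^n$ contributes at most $\varepsilon\|f\|_p^p/2$ if $\varepsilon'$ is small. The last assertion follows by dominated convergence, because $k_a\to0$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $S_1,S_2,\dots$ be measurable sums of two terms on finite sets, and let $0<\varepsilon\le1$. We first combine them into one holomorphic sum.

The functions $b\mapsto\|S_mk_b\|^p$, and the same functions for the two terms of $S_m$, tend to $0$ as $|b|\to1$. Choose $R_m$ such that all three are at most $2^{-m}\varepsilon$ when $\beta(0,b)\ge R_m$. Choose points $a_m$ with $|a_m|\to1$ such that the Bergman balls of radius $R_m$ about $a_m$ are disjoint and do not contain $0$.

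The direct sum $f\mapsto(S_mU_{a_m}f)_m$ is a sum of two terms on a countable set. Since $\|S_mU_{a_m}k_b\|=\|S_mk_{\tau_{a_m}b}\|$, for each $b$ at most one of the numbers $\|S_mU_{a_m}k_b\|^p$ exceeds $2^{-m}\varepsilon$. The same holds for each of the two terms. Taking $b=0$ shows that the weights are $p$-summable. Lemma~\ref{L:real} thus gives a holomorphic sum $T=W_1+W_2$ with
\begin{equation}\label{eq:glue}
\kappa(T)^p\le\sup_m\kappa(S_m)^p+2\varepsilon,\qquad
\|TU_{a_m}g\|_p^p\ge\|S_mg\|^p-\varepsilon
\end{equation}
for all polynomials $g$ of norm one. The first inequality also holds term by term. If $\kappa(S_m)\to0$, the same argument gives $\kappa_e(T)=0$.

(i) The upper bounds follow from \eqref{eq:main} and \eqref{eq:opt}. For the lower bounds, take $L=\lfloor t^p\rfloor$, $S_m=T_L$ for all $m$, and $\varepsilon$ small. Then $\kappa(T)\lesssim1$, and $\|W_\ell\|\lesssim\kappa(W_\ell)\lesssim t$. Choose a polynomial $g$ of norm one with $\|T_Lg\|\ge\|T_L\|/2$. The unit vectors $U_{a_m}g$ tend to $0$ locally uniformly. By \eqref{eq:esslower} and \eqref{eq:glue}, $\|T\|_e\gtrsim\Phi_p(t)$. Dividing $T$ by a constant gives the required example.

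(ii) Take $S_m=\Phi_p(m^{1/p})^{-1/2}\,T_m$. Then $\kappa(S_m)\to0$ and $\|S_m\|\to\infty$. So $\kappa(T)<\infty$ and $\kappa_e(T)=0$, while $T$ is unbounded by \eqref{eq:glue}.
\end{proof}

\section{Finite sums of generalized Volterra-type integral operators}\label{s:volterra}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $\mathcal V=\sum_\ell V_{(g_\ell,\varphi_\ell)}$, and let $dA$ be area measure. By the Littlewood--Paley identity,
\[
\|\mathcal Vf\|_2^2=\frac2\pi\int_\D\Big|\sum_{\ell=1}^Ng_\ell'(z)f(\varphi_\ell(z))\Big|^2\log\frac1{|z|}\,dA(z).
\]
Restricting the integral to $|z|\le r$ gives measurable sums whose norms on $f$ increase to $\|\mathcal Vf\|_2$, and the same is true term by term. Hence \eqref{eq:claim} and \eqref{eq:main} hold for $\mathcal V$. They also hold for $\mathcal V-\mathcal VD_r$, since $V_{(g,\varphi)}D_r=V_{(g,r\varphi)}$. The upper bounds now follow exactly as in the proofs of Theorems~\ref{T1} and~\ref{T2}. The lower bounds hold for every bounded operator on $H^2(\D)$, because the test functions are unit vectors that tend weakly to $0$.
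\end{proof}

\end{document}
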